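\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GH}{\mathcal{GH}_{\M}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bf CLASSIFICATION OF PARACAUSAL DEFORMATIONS\\[3mm]
BY ISOTOPIES OF CAUCHY HYPERSURFACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

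\begin{abstract}
Two globally hyperbolic metrics on a manifold are paracausally related if they are joined by a finite chain of globally hyperbolic metrics with nested future cones. Moretti, Murro and Volpe constructed M{\o}ller isomorphisms along such chains and asked for a classification of the equivalence classes. It is shown that, in dimension $d\geq3$, two metrics with one common spacelike Cauchy hypersurface are joined by a chain whose length is bounded in terms of $d$ alone. This gives a purely differential-topological description of the relation on every manifold. For $d\geq4$ and Cauchy hypersurfaces of finite topological type, two metrics are related exactly when their Cauchy hypersurfaces are isotopic with bounded winding at infinity, and the length of a shortest chain is comparable to the least winding. On $\RR^d$, $d\geq3$, the oriented diffeomorphism type of the Cauchy hypersurface is a complete invariant. In contrast, the Kruskal metric has uncountably many isotopic copies, no two of which are related.
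\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Fulling, Narcowich and Wald \cite{FNW}, deformations of the metric have been a basic tool for comparing quantum field theories on different backgrounds. Moretti, Murro and Volpe \cite{MMV} introduced a version of this tool that involves only light cones. They call two time-oriented globally hyperbolic metrics $g,g'$ on a manifold $\M$ \emph{paracausally related}, and write $g\simeq g'$, if one can pass from $g$ to $g'$ through finitely many globally hyperbolic metrics, at each step either widening all the future cones or narrowing all of them. Every such chain produces a M{\o}ller operator, and with it an isomorphism of free field algebras that preserves Hadamard states. The relation has since been used in the quantization of the Proca and Maxwell fields \cite{Proca,Schmid}.

The scope of the method depends on which metrics are related. The classification problem is posed in \cite[Section 6]{MMV}, together with two conjectures. The known sufficient conditions require the metrics to be aligned at every point: they must have a common timelike direction, a common Cauchy temporal splitting, or a common spacelike foliation by compact hypersurfaces; see \cite[Section 2.3]{MMV} and \cite[Theorem 3.4]{Sanchez}. For metrics that agree outside a compact set, a chain of five metrics is constructed in \cite[Appendix B]{BDFR} from two temporal functions whose differentials are nowhere antiparallel. Such functions need not exist (Remarks \ref{rem:sharp}). To our knowledge, it was therefore not established even that all compactly supported globally hyperbolic perturbations of the Minkowski metric are paracausally related to it.\medskip

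Our first result is that, above dimension two, no pointwise alignment is needed. Let $\delta(g,g')$ be the least number of steps in a chain from $g$ to $g'$. Throughout, Cauchy hypersurfaces are smooth, spacelike and co-oriented towards the future.

\begin{theoremintro}[Theorems \ref{thm:common} and \ref{thm:graph}]
Let $d=\dim\M\geq3$. If $g$ and $g'$ have one Cauchy hypersurface in common, then $\delta(g,g')\leq 10^4d^2$. In general, $g\simeq g'$ if and only if their Cauchy hypersurfaces are joined by a finite sequence of co-oriented hypersurfaces in which any two consecutive terms are levels of a single product decomposition $\M\cong\RR\times\Sigma$.
\end{theoremintro}

Related metrics have isotopic Cauchy hypersurfaces, but there is a second obstruction, located at infinity. Let $S,S'$ be Cauchy hypersurfaces of $g,g'$. The \emph{winding} of an isotopy of $\M$ counts how often the tracks of distant points are forced, up to homotopy near infinity, to pass between the two sides of $S$ (Definition \ref{def:winding}). Let $\omega(S,S')\in\{1,2,\dots,\infty\}$ be the least winding of an isotopy carrying $S$ to $S'$. Our second result says that there is no further obstruction.

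\begin{theoremintro}[Theorem \ref{thm:winding}]
Let $d\geq4$ and let $S$ be of finite type, that is, diffeomorphic to the interior of a compact manifold with possibly empty boundary. Then $g\simeq g'$ if and only if $\omega(S,S')<\infty$. More precisely,
\[
\tfrac13\,\omega(S,S')\leq\max\{\delta(g,g'),1\}\leq C_d\,\omega(S,S'),
\]
where $C_d$ depends only on $d$.
\end{theoremintro}

We also determine when the obstruction at infinity occurs. Call $S$ \emph{simply connected relative to infinity} if every path with sufficiently distant endpoints can be deformed, with fixed endpoints, off any given compact set. Compact manifolds have this property, and so do contractible manifolds of dimension at least two.

\begin{theoremintro}[Theorem \ref{thm:dichotomy}]
Let $d\geq3$.
\begin{itemize}
\item[(1)] Suppose that $S$ is simply connected relative to infinity and that $\M$ is of finite type. Then $g\simeq g'$ if and only if $S$ and $S'$ are isotopic, and in that case $\delta(g,g')\leq C_d$.
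\item[(2)] If $S$ is not simply connected relative to infinity, then the metrics $f_*g$, with $f$ isotopic to the identity, meet continuum many paracausal classes.
\end{itemize}
\end{theoremintro}

For example, the paracausal classes on $\RR^4$ correspond bijectively to oriented contractible open $3$-manifolds, and every globally hyperbolic metric with Cauchy hypersurface $\RR^3$ is within a universally bounded number of steps of the Minkowski metric. For compact Cauchy hypersurfaces and $d\geq6$, time orientation and Whitehead torsion are complete invariants. We also decide the two conjectures of \cite{MMV} on the paracausal relation.\medskip

The proofs turn chains of metrics into factorizations of diffeomorphisms of $\RR\times\Sigma$ into factors that change only the time coordinate or only the space coordinate. Factorizations of this kind go back to a problem of Ulam, see \cite{Eggleston}, and they exist near the identity \cite{HT}. Since $\M$ is not compact, we need a bound on the number of factors that is independent of the diffeomorphism. The main step is such a bound for diffeomorphisms that slide points along the fibres of an arbitrary flow box. We squeeze the slide into very thin tubes, and then straighten all the tubes at once in five moves. The reduction to slides uses two known devices: the displacement trick from the theory of conjugation-invariant norms \cite{BIP,Tsuboi}, and the furling of a diffeomorphism of a cylinder into a periodic one \cite{EK,Siebenmann}. Our word length is not conjugation-invariant, so the results of \cite{BIP,Tsuboi} do not apply to it directly.

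Section \ref{sec:prelim} sets up the correspondence between chains and factorizations. Section \ref{sec:common} proves Theorem 1 and Section \ref{sec:winding} proves Theorem 2. Section \ref{sec:classes} contains Theorem 3, the examples and the consequences for M{\o}ller operators. Section \ref{sec:concl} lists what remains open.

\subsection*{General notation and conventions}
\begin{itemize}
\item[-] $\M$ is a connected manifold without boundary, of dimension $d=n+1$. Maps are smooth, except that paths and their homotopies need only be continuous. An \textbf{arc} is an embedding of a compact interval.
\item[-] $\GH$ is the set of time-oriented globally hyperbolic metrics on $\M$. We write $g\preceq g'$ if at each point the open future cone of $g$ is contained in that of $g'$.
\item[-] An \textbf{isotopy} of $\M$ is a smooth family $(f_s)_{s\in[0,1]}$ of diffeomorphisms with $f_0=\Id$. No condition is imposed on supports. The map $(s,p)\mapsto f_s(p)$ is automatically proper.
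\item[-] Equalities and isotopies between hypersurfaces respect co-orientations.
\item[-] A family of closed sets is \textbf{discrete} if it is locally finite and its members are pairwise disjoint. Diffeomorphisms whose supports form a discrete family commute, and their product is a diffeomorphism.
\item[-] $C_d$ denotes constants that depend only on $d$. We do not try to optimize them.
\end{itemize}

\section{Paracausal distance and factorization of diffeomorphisms}\label{sec:prelim}

This section collects the background and replaces chains of metrics by words in two groups of diffeomorphisms.

\subsection{Preliminaries}

\begin{definition}
The \textbf{paracausal distance} $\delta(g,g')$ is the least $k$ for which there are $g=g_0,g_1,\dots,g_k=g'$ in $\GH$ such that, for each $i$, either $g_{i-1}\preceq g_i$ or $g_i\preceq g_{i-1}$. If there is no such chain, $\delta(g,g')=\infty$. Thus $g\simeq g'$ means $\delta(g,g')<\infty$.
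\end{definition}

The distance $\delta$ is invariant under diffeomorphisms of $\M$.

\begin{definition}
A \textbf{splitting} is a diffeomorphism $\psi:\RR\times\Sigma\to\M$. Its \textbf{time function} is $\mathrm{pr}_\RR\circ\psi^{-1}$. A \textbf{slice} is a level $\psi(\{a\}\times\Sigma)$ of some splitting, co-oriented by $\psi_*\partial_t$. Two slices are \textbf{parallel} if they are levels of the same splitting.
\end{definition}

We use three facts from Lorentzian geometry.
\begin{itemize}
\item[(L1)] If $S$ is a Cauchy hypersurface of $g\in\GH$, there is a splitting $\psi:\RR\times S\to\M$ with $\psi(0,x)=x$ and $\psi^*g=-\beta^2dt^2+h_t$, such that $\psi_*\partial_t$ is future directed and all levels are Cauchy \cite{BS1,BS2}. We call it a \textbf{Cauchy splitting}.
\item[(L2)] If a time-oriented Lorentzian metric $g$ satisfies $g\preceq g'\in\GH$, then $g\in\GH$, and each Cauchy hypersurface of $g'$ is one for $g$ \cite[Section 2.2]{MMV}.
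\item[(L3)] If a vector field $X$ is future timelike for both $g,g'\in\GH$, then $\delta(g,g')\leq2$. Indeed, a metric with sufficiently narrow cones around $X$ precedes both \cite[Section 2.3.2]{MMV}.
\end{itemize}
We also use three elementary facts from differential topology; see \cite{Hirsch} for background. Points of $\RR\times\Sigma$ are written $(t,x)$.
\begin{itemize}
\item[(T1)] An isotopy of a compact submanifold, possibly with corners, extends to an ambient isotopy with compact support in any neighbourhood of the closure of its non-constant tracks. In $\RR\times\Sigma$, if the given isotopy preserves $t$ (respectively $x$), then the extension can be chosen to do so. One extends the velocity field as a section of $\ker dt$ (respectively $\RR\partial_t$).
\item[(T2)] A compact subset of an $n$-manifold is covered by the interiors of finitely many arbitrarily small closed discs, which fall into $n+1$ families of pairwise disjoint discs. One slightly enlarges the handles associated with a fine triangulation and groups them by index.
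\item[(T3)] Let $(Z_i)$ be a locally finite family of compact sets, and let $R$ be a function that is proper and bounded below on their union. Then there are numbers $c_0<c_1<\cdots\to\infty$ such that each $R(Z_i)$ lies in an interval $(c_{j-1},c_{j+1})$, and each of these intervals contains only finitely many $R(Z_i)$. Take $c_0<\inf R$, and choose $c_{j+1}>c_j+1$ above $R(Z_i)$ for every $Z_i$ that meets $\{R\leq c_j\}$.
\end{itemize}
In (T3), the intervals with $j$ even are pairwise disjoint, and so are those with $j$ odd.

\subsection{Horizontal and vertical diffeomorphisms}

\begin{definition}
A diffeomorphism of $\RR\times\Sigma$ is \textbf{horizontal} if it has the form $(t,x)\mapsto(t,\varphi_t(x))$. It is \textbf{vertical} if it has the form $(t,x)\mapsto(a(t,x),x)$ with $\partial_ta>0$. The \textbf{length} $\ell(f)\leq\infty$ of a diffeomorphism $f$ is the least number of horizontal and vertical factors whose product is $f$.
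\end{definition}

Both classes are groups. For a common splitting, the next statement is contained in \cite{MMV,Sanchez}. We need to allow the two flows to differ.

\begin{proposition}\label{prop:time}
Let $\psi,\psi'$ be splittings with the same time function. If $\psi_*\partial_t$ is future timelike for $g\in\GH$ and $\psi'_*\partial_t$ is future timelike for $g'\in\GH$, then $\delta(g,g')\leq6$.
\end{proposition}

\begin{proof}
After identifications, $\M=\RR\times\Sigma$, $\psi=\Id$, and $\psi'=h$ is horizontal. Write $h_*\partial_t=\partial_t+W$, where $W$ is tangent to the levels. Choose a proper function $\rho:\Sigma\to[0,\infty)$ and a Riemannian metric $k$ on $\Sigma$ with $|d\rho|_k\leq1$. Put $B(j,a)=[-j,j]\times\rho^{-1}[a,a+1]$.

Suppose that a vector field $Z$ is tangent to the levels and vanishes on sets $B(j,a_j)$, $j\geq1$, with $a_{j+1}>a_j+1$. Both $\partial_t$ and $\partial_t+Z$ are future timelike for
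\[
G_Z=-dt^2+(1+|Z|_k^2)^{-1}k .
\]
This metric is globally hyperbolic. Consider a causal curve on which $t$ is bounded. For large $j$ it needs time at least $1$ to cross $\rho^{-1}[a_j,a_j+1]$. Hence it stays in a compact set, has bounded speed with respect to $t$, and has endpoints. So all levels are Cauchy.

The sets $B(j,a)$ are compact and leave every compact set as $a\to\infty$. We can therefore choose sequences $a_j,a'_j$ as above, inductively, so that the sets $B(j,a_j)$ and $h(B(j,a'_j))$ together form a discrete family. Let $\chi$ be a function equal to $0$ on the former and to $1$ on the latter, and put $Y=\partial_t+\chi W$. The previous paragraph applies to $Y$ and to $h^{-1}_*Y$. It gives $G,G'\in\GH$ such that $\partial_t$ and $Y$ are future timelike for $G$, while $Y$ and $h_*\partial_t$ are future timelike for $G'$. Apply (L3) three times to the sequence $g,G,G',g'$.
\end{proof}

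\begin{corollary}\label{cor:length}
Let $\M=\RR\times\Sigma$ and let $\partial_t$ be future timelike for $g\in\GH$. Then $\delta(g,f_*g)\leq6\,\ell(f)$ for every diffeomorphism $f$.
\end{corollary}

\begin{proof}
For a vertical $f$ use (L3), and for a horizontal $f$ use Proposition \ref{prop:time}. In general, invariance of $\delta$ gives $\delta(g,(f_1f_2)_*g)\leq\delta(g,f_{1*}g)+\delta(g,f_{2*}g)$.
\end{proof}

For the converse, call a horizontal diffeomorphism \textbf{based} if $\varphi_0=\Id$.

\begin{proposition}\label{prop:converse}
Identify $\M$ with $\RR\times\Sigma$ by a Cauchy splitting of $g$, and put $S=\{t=0\}$. Let $S'$ be a Cauchy hypersurface of $g'$. If $\delta(g,g')\leq k$ with $k\geq1$, then $S'=f(S)$, where $f$ is a product of $k$ vertical and $k$ based horizontal diffeomorphisms.
\end{proposition}

\begin{proof}
First let $g\preceq g'$, with Cauchy splittings $\psi,\psi'$, and let $t'$ be the time function of $\psi'$. The curves $t\mapsto\psi(t,x)$ are inextendible and future timelike for $g'$. Hence $v^{-1}(t,x)=(t'(\psi(t,x)),x)$ defines a vertical diffeomorphism $v$. The splittings $\psi v$ and $\psi'$ have the same time function. Therefore $\psi'=\psi\, v\,h\,(\Id\times\varphi)$, where $h$ is based horizontal and $\varphi$ is a diffeomorphism between the spatial factors.

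Apply this formula, or its inverse, at each step of a chain, ending with a Cauchy splitting whose zero level is $S'$. Conjugation by maps $\Id\times\varphi$ preserves both types of factor, so these maps can be collected on the right.
\end{proof}

\section{Metrics with a common Cauchy hypersurface}\label{sec:common}

In this section $\M=\RR\times\Sigma$ with $n\geq2$. The goal is a uniform bound on the length of diffeomorphisms supported in a \textbf{half-space} $\{t\geq a\}$ or $\{t\leq a\}$. We begin in a slab $O=J\times\Sigma$, where $J$ is an open interval. We write $\ell_O$ for the length computed using only factors with compact support in $O$. Diameters refer to a fixed Riemannian product metric $dt^2+k$.

\subsection{Straightening arcs}

For $n=2$ the next lemma has to deal with knotted arcs. It is an elementary relative of Otal's theorem on bridge positions of the unknot \cite{Otal}.

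\begin{lemma}\label{lem:arcs}
Given finitely many disjoint arcs in $O$, there is a diffeomorphism $\kappa$ with $\ell_O(\kappa)\leq4$ such that $t\circ\kappa$ has positive derivative along each arc.
\end{lemma}

\begin{proof}
Reparametrizing $J$, assume $J=\RR$. Regard the arcs as one embedding $(\tau,\sigma):P\to\RR\times\Sigma$, where $P\subset\RR$ is a finite union of disjoint compact intervals. By (T1), a deformation through embeddings that keeps $\tau$ fixed costs one horizontal factor, and one that keeps $\sigma$ fixed costs one vertical factor.

\emph{First move (horizontal).} Perturb $\sigma$ to a generic immersion. If $n\geq3$ it is an embedding, and we pass to the fourth move. If $n=2$ it has finitely many transverse double points, none of them at an endpoint. Let $w_1<\dots<w_{2c}$ be their preimages.

\emph{Second move (vertical).} Replace $\tau$ by $\sum_j\pm j\,b_j$. Here the $b_j:P\to[0,1]$ are bump functions with $b_j(w_j)=1$, supported in disjoint intervals. The sign is $+$ if $w_j$ is the upper preimage of its double point and $-$ otherwise. Linear interpolation between the old and the new $\tau$ preserves the order of the two branches over each double point, so it is a deformation through embeddings. We now have
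\begin{equation}\label{eq:heights}
|\tau(w_j)|>\max\{|\tau(w)|:w\leq w_i\}\qquad\text{whenever } i<j .
\end{equation}

\emph{Third move (horizontal).} We remove the double points one at a time, keeping $\tau$ fixed. Let $w$ be the smallest preimage of a remaining double point, let $w'>w$ be its partner, and let $w_0$ be the left endpoint of the component of $P$ containing $w$. A thin disc around $\sigma([w_0,w])$ meets $\sigma(P)$ in just two pieces. One is an initial segment $\sigma([w_0,w+\eta])$, whose end $\sigma(w_0)$ is interior to the disc. The other is a short transverse segment with parameters near $w'$. By \eqref{eq:heights}, if the disc is thin enough, the values of $\tau$ on the two pieces are disjoint. We may therefore move the transverse segment inside the disc, relative to its ends, until it passes around $\sigma(w_0)$ and misses the initial segment, and $(\tau,\sigma)$ remains an embedding. This removes one double point and leaves the others unchanged. All these deformations together cost a single horizontal factor.

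\emph{Fourth move (vertical).} Now $\sigma$ is an embedding, so $\tau$ can be deformed linearly to any function with positive derivative.
\end{proof}

\begin{lemma}\label{lem:field}
Let $Z\subset O$ be compact and let $W$ be a vector field near $Z$ tangent to the levels. There is a horizontal $h$ with compact support in $O$ such that $h_*\partial_t=\partial_t+W$ on $Z$.
\end{lemma}

\begin{proof}
Cut $W$ off away from $Z$, so that it has compact support in $O$. Let $\varphi_t$ be its flow as a time-dependent vector field on $\Sigma$, equal to $\Id$ at early times. Put $h(t,x)=(t,\varphi_{\theta(t)}(x))$, where $\theta(t)=t$ until after the last time on $Z$, and $\theta$ then returns, before the end of $J$, to times earlier than the support of $W$.
\end{proof}

\subsection{Slides along a flow box}

We first treat diffeomorphisms that act on very small pieces and preserve some function.

\begin{lemma}\label{lem:patch}
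Let $Z\subset O$ be compact and let $u$ be a function without critical points near $Z$. There is $\varepsilon>0$ with the following property. If $r_1,\dots,r_m$ are diffeomorphisms that preserve $u$, and their supports are pairwise disjoint subsets of $Z$ of diameter less than $\varepsilon$, then $\ell_O(r_1\cdots r_m)\leq16d$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:field} to the gradient $W$ of $u$ along the levels. Where $\partial_tu=0$ we have $(\partial_t+W)u=|W|^2>0$. So $Z=Z_0\cup h(Z_1)$, with $Z_0,Z_1$ compact, $\partial_tu\neq0$ on $Z_0$, and $\partial_t(u\circ h)\neq0$ on $Z_1$.

By (T2), applied to $\RR$ and to $\Sigma$, the set $Z_0$ is covered by the interiors of finitely many boxes $Q=I\times\Delta\subset O$ on which $\partial_tu\neq0$. Here $I$ is a compact interval and $\Delta$ is a closed disc, and the boxes fall into $2d$ families of disjoint boxes. Fix one family. For each of its boxes choose $a_Q$ in the interior of $I$, and a small $\lambda_Q\neq0$ with the sign of $\partial_tu$. Linear interpolation from $t$ to $a_Q+\lambda_Qu$ is an isotopy of $Q$ that preserves $x$ and stays inside $Q$. By (T1) there is a vertical $v$ with compact support in $O$ such that
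\[
t\circ v=a_Q+\lambda_Qu\quad\text{on each box $Q$ of the family.}
\]
If $r_i$ is supported in such a box, then $vr_iv^{-1}$ is horizontal. Any product of such $r_i$ thus has $\ell_O\leq3$.

Treat $Z_1$ and $u\circ h$ in the same way. After conjugation by $h$, this gives $2d$ further families, with the bound $5$. Let $\varepsilon$ be a Lebesgue number of the resulting cover of $Z$. The $r_i$ commute, so we can group them by family. The total is at most $2d\cdot3+2d\cdot5$.
\end{proof}

\begin{definition}
A \textbf{flow box} is an embedding $e:I\times D\to\M$, where $I$ is a compact interval and $D$ is a compact $n$-manifold, possibly disconnected and possibly with boundary. Its \textbf{fibres} are the arcs $e(I\times\{x\})$. A \textbf{slide} is a diffeomorphism of $\M$ that is supported in the interior of a flow box and maps each fibre to itself.
\end{definition}

We use $e$ to give a flow box coordinates $(u,x)$. They need not be related in any way to the product structure of $\M$.

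\begin{lemma}[Thinning]\label{lem:thin}
Let $f$ be a slide and let $\varepsilon>0$. There are a factorization $f=f_0\cdots f_n$ and finite unions of fibres $A_0,\dots,A_n$ with the following property. For every neighbourhood $U$ of $A_j$ one can write
\[
f_j=(rr')^{-1}f'_j\,(rr'),
\]
where $f'_j$ is a slide in the same flow box with support in $U$. Each of $r,r'$ is a finite product of diffeomorphisms that preserve $u$ and have pairwise disjoint supports, contained in the flow box and of diameter less than $\varepsilon$.
\end{lemma}

\begin{proof}
Write $f(u,x)=(u+a(u,x),x)$, with $a$ supported in $I'\times D'$, where $I'\subset\operatorname{int}I$ is a compact interval and $D'\subset\operatorname{int}D$ is compact. Use (T2) to cover $D'$ by small discs in $\operatorname{int}D$, and let $\Delta_j$ be the union of the discs in the $j$-th family. Choose functions $\chi_j\geq0$ supported in $\operatorname{int}\Delta_j$ such that $\sum_j\chi_j\leq1$, with equality on $D'$. By convexity, the maps
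\[
w_j(u,x)=\big(u+(\chi_0+\dots+\chi_j)(x)\,a(u,x),\;x\big)
\]
are slides, with $w_{-1}=\Id$ and $w_n=f$. Put $f_j=w_{j-1}^{-1}w_j$. This slide is supported in $I'\times\supp\chi_j$. Let $A_j$ be the union of the fibres over the centres of the discs of $\Delta_j$.

Let $\theta_s$ be a flow with compact support in $\operatorname{int}\Delta_j$ that contracts $\supp\chi_j$ to these centres as $s\to\infty$. Choose $b,b':I\to[0,1]$ with $b+b'=1$ on $I'$, each supported in a finite union of disjoint short compact intervals in $\operatorname{int}I$. For $\Lambda>0$ set
\[
r(u,x)=(u,\theta_{\Lambda b(u)}(x)),\qquad r'(u,x)=(u,\theta_{\Lambda b'(u)}(x)).
\]
If the discs and intervals are small enough, $r$ and $r'$ have the required form for every $\Lambda$. Over $I'$ we have $rr'=\Id\times\theta_\Lambda$. So $f'_j=(rr')f_j(rr')^{-1}$ is a slide supported in $I'\times\theta_\Lambda(\supp\chi_j)$, and this set lies in $U$ for large $\Lambda$.
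\end{proof}

\begin{proposition}\label{prop:slide}
A slide $f$ in a flow box contained in $O$ satisfies $\ell_O(f)\leq N_1:=d(64d+11)$.
\end{proposition}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{lem:patch}, applied to the flow box and an extension of its coordinate $u$, and apply Lemma \ref{lem:thin}. Fix $j$ and let $\kappa$ be given by Lemma \ref{lem:arcs} for $A_j$. The vector field $Y=\kappa_*\partial_u$ satisfies $Yt>0$ on $\kappa(A_j)$. Hence $Yt>0$ on $\kappa(U)$, where $U$ is the union of the fibres over a small closed neighbourhood of the centres. Choose $f'_j$ with support in $U$.

Lemma \ref{lem:field} gives a horizontal $h$ with $h_*\partial_t=Y/(Yt)$ on $\kappa(U)$. Then $h^{-1}\kappa$ maps each fibre in $U$ into a vertical line, so it conjugates $f'_j$ to a vertical diffeomorphism. Thus $\ell_O(f'_j)\leq11$, and $\ell_O(f_j)\leq11+4\cdot16d$. There are $d$ factors $f_j$.
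\end{proof}

\subsection{Diffeomorphisms supported in a half-space}

\begin{theorem}\label{thm:half}
Every diffeomorphism $f$ of $\RR\times\Sigma$ supported in a half-space satisfies $\ell(f)\leq N_0:=8N_1+11$.
\end{theorem}

\begin{proof}
Conjugation by $t\mapsto\pm t+a$ preserves length, so we may assume that $f$ is the identity on $\M_0=\{t<2\}$. Let $\rho:\Sigma\to[0,\infty)$ be proper and put $R(t,x)=t+\rho(x)$. This function is proper on every half-space $\{t\geq a\}$.

\emph{Step 1: $f$ is a commutator.} Choose a vertical $T(t,x)=(b(t,x),x)$, with $b\geq t$ everywhere and $b=t$ for $t\leq0$, such that
\begin{equation}\label{eq:escape}
R(Tp)\geq R(p)+1\quad\text{and}\quad R(fTp)\geq R(p)+1\qquad\text{for all }p\notin\M_0 .
\end{equation}
Since $R$ and $R\circ f$ are proper and positive on $\{t\geq2\}$, these inequalities hold as soon as $b$ exceeds a certain locally bounded function there. So such a $T$ exists.

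Put $F=fT$. On $\M_0$ we have $F^{-1}=T^{-1}$, and this map sends $\M_0$ into itself. By \eqref{eq:escape}, every backward orbit of $T$ or of $F$ enters $\M_0$. The open sets $T^i(\M_0)$ therefore increase and exhaust $\M$, and so do the sets $F^i(\M_0)$. The diffeomorphisms $F^iT^{-i}:T^i(\M_0)\to F^i(\M_0)$ extend one another. They define a diffeomorphism $G$ of $\M$ that is the identity on $\M_0$ and satisfies $GT=FG$. Hence
\[
f=(GTG^{-1})\,T^{-1}.
\]

\emph{Step 2: cutting $T$ into boxes.} Let $\chi:\RR\to[0,1]$ vanish near the even integers and equal $1$ near the odd integers. Put $w(t,x)=(t+\chi(\rho(x))(b(t,x)-t),x)$. Each of $w$ and $w^{-1}T$ is vertical and is supported in sets $[0,\infty)\times\operatorname{int}D$, where $D$ runs through a discrete family of compact $n$-dimensional submanifolds of $\Sigma$.

Let $v$ be the part of $w$ or of $w^{-1}T$ over one such $D$, and join $\Id$ to $v$ by the linear isotopy. Choose times $t_j\to\infty$ so sparse that the tracks of the sets $[t_j-1,t_j+1]\times D$ project into well separated compact intervals of $(0,\infty)$. Multiply the velocity field by a function of $t$ that equals $1$ on these intervals and is supported in slightly larger disjoint ones. The resulting time-one map $v'$ is vertical and agrees with $v$ near every level $t_j$. Thus both $v'$ and $v'^{-1}v$ are supported in the interiors of discrete families of compact boxes $I\times D$.

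Altogether, $T$ is a product of four diffeomorphisms, each of which is a product of slides in a discrete family of flow boxes in $\{t\geq-1\}$. Since $G$ preserves this half-space, the same is true of $GTG^{-1}$.

\emph{Step 3: sorting the boxes into slabs.} Conjugate $GTG^{-1}$ by the vertical map $(t,x)\mapsto(R(t,x),x)$. Afterwards $t$ is proper and bounded below on the union of the flow boxes. By (T3), each of the four diffeomorphisms is a product of two, each of which is a product of slides in pairwise disjoint slabs $O_j$ going to infinity. We may take one slide per slab, since a finite disjoint union of flow boxes is a flow box.

By Proposition \ref{prop:slide}, after inserting identity factors, each of these slides is an alternating word of length $N_1+1$ that begins with a horizontal letter and has all its letters supported in $O_j$. Multiply corresponding letters over all $j$. This gives a word of the same length for the product. Hence $\ell(f)\leq8(N_1+1)+2+1$.
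\end{proof}

\subsection{The paracausal relation in terms of slices}

\begin{theorem}\label{thm:common}
Let $d\geq3$. If $g,g'\in\GH$ have a common Cauchy hypersurface $S$, then $\delta(g,g')\leq N:=10^4d^2$.
\end{theorem}

\begin{proof}
Take Cauchy splittings $\psi,\psi':\RR\times S\to\M$ of $g,g'$ as in (L1), and use $\psi$ to identify $\M$ with $\RR\times S$. The diffeomorphism $f=\psi^{-1}\psi'$ fixes $S$ pointwise and preserves its two sides. By (L3), $\delta(f_*g,g')\leq2$.

Write $f(t,x)=(t\,a(t,x),b(t,x))$, where $a>0$, and set $f_s(t,x)=(t\,a(st,x),b(st,x))$. For $s>0$ this is the conjugate of $f$ by a dilation of time, and $v=f_0$ is vertical. So $f_sv^{-1}$ is an isotopy, and its velocity field vanishes on $S$. Multiply this field by a cut-off function that equals $1$ near $S$ and is supported where $|t|<1$ and where the field has norm less than $1$ in a complete Riemannian metric. The resulting time-one map $c$ is supported in $\{|t|\leq1\}$ and agrees with $fv^{-1}$ near $S$.

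Hence $f=c\,f_+f_-\,v$, with $f_\pm$ supported in $\{\pm t\geq0\}$. Theorem \ref{thm:half} and Corollary \ref{cor:length} give
\[
\delta(g,g')\leq6(3N_0+1)+2=9216d^2+1584d+206\leq10^4d^2.\qedhere
\]
\end{proof}

Consider the graph whose vertices are the slices of $\M$ and whose edges join parallel slices. Denote its distance by $\Delta$. It depends only on the smooth manifold $\M$.

\begin{theorem}\label{thm:graph}
Let $d\geq3$ and let $S,S'$ be Cauchy hypersurfaces of $g,g'\in\GH$. Then
\[
\Delta(S,S')\leq2\,\delta(g,g')+2,\qquad\delta(g,g')\leq N\,(\Delta(S,S')+1).
\]
In particular, paracausal classes correspond bijectively to components of the graph of slices.
\end{theorem}

\begin{proof}
In a suitable Cauchy splitting, two Cauchy hypersurfaces of one metric are the graphs $t=0$ and $t=\varphi(x)$. Both are parallel to the graph $t=\varphi(x)^2+1$, so their distance is at most $2$. By (L2), consecutive metrics of a chain share a Cauchy hypersurface. This proves the first inequality.

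All levels of a splitting are Cauchy for $-dt^2+k$ when $k$ is complete. So every slice is a Cauchy hypersurface of some metric, and every edge of the graph provides a metric for which both its ends are Cauchy. The second inequality now follows from Theorem \ref{thm:common}.
\end{proof}

\begin{remarks}\label{rem:sharp}
(1) Theorem \ref{thm:common} fails for $d=2$. Let $g$ be the Minkowski metric on $\RR^2$. Let $f$ rotate the circles around a point by an angle that decreases from $2\pi k$ near the centre to $0$ outside a disc. Along a chain from $g$ to $f_*g$, choose future timelike fields beginning with $\partial_t$ and ending with $f_*\partial_t$. Consecutive fields lie in a common cone, so the angle between them has a continuous determination in $(-\pi,\pi)$. But the angle from $\partial_t$ to $f_*\partial_t$ changes by $2\pi k$ between the outside of the disc and its centre. So the chain has more than $k$ steps. Placing such twists, with $k\to\infty$, in a discrete family of discs in $\{t>1\}$ gives unrelated metrics with the common Cauchy hypersurface $\{t=0\}$.

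(2) Metrics that agree outside a compact set need not have temporal functions with nowhere antiparallel differentials. Take a compactly supported diffeomorphism $f$ of $\RR^d$ that equals $(t,x)\mapsto(-t+|x|^2,-x^1,x^2,\dots,x^n)$ near $0$. Put $g=-\lambda\,dt^2+dx^2$ and $g'=f^*g$. Near $0$, the differentials of any temporal functions of $g$ and $g'$ are positive multiples of $dt+a\cdot dx$ and $-dt+(2x+b)\cdot dx$, with $|a|,|b|<\lambda^{-1/2}$. For large $\lambda$, Brouwer's theorem gives a point of $\{t=0\}$ where $2x+a+b=0$.
\end{remarks}

\section{Isotopies with bounded winding at infinity}\label{sec:winding}

We now express the paracausal distance in terms of a single isotopy. Throughout the section $\M=\RR\times\Sigma$, $S=\{t=0\}$ and $\M_\pm=\{\pm t\geq0\}$.

\subsection{Winding}

\begin{definition}\label{def:winding}
Let $C\subset\M$ be compact and let $\gamma$ be a path in $\M\setminus C$. Let $w_C(\gamma)$ be the least $m\geq1$ such that $\gamma$ is homotopic in $\M\setminus C$, with fixed endpoints, to a concatenation of $m$ paths, each lying in $\M_+$ or in $\M_-$.

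A family $\Gamma$ of paths has \textbf{winding at most $m$} if for every compact $C$ there is a compact $C'\supset C$ such that $w_C(\gamma)\leq m$ for all $\gamma\in\Gamma$ disjoint from $C'$.

The winding of an isotopy $(f_s)$ is that of the family of its \textbf{partial tracks} $[0,\sigma]\ni s\mapsto f_s(p)$, where $p\in\M$ and $\sigma\in[0,1]$. Finally, $\omega(S,S')$ is the least winding of an isotopy with $f_1(S)=S'$. It is $\infty$ if there is no such isotopy of finite winding.
\end{definition}

These notions depend only on $S$, and not on the splitting.

\begin{lemma}\label{lem:calculus}
Let $(f_s)$, $(f'_s)$ and $\Gamma$ have winding at most $m$, $m'$ and $m''$. Then:
\begin{itemize}
\item[(a)] $(f_sf'_s)$ has winding at most $m+m'$;
\item[(b)] $(f_s^{-1})$ has winding at most $m$;
\item[(c)] the paths $f_1\circ\gamma$, with $\gamma\in\Gamma$, have winding at most $2m+m''$.
\end{itemize}
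\end{lemma}

\begin{proof}
The square $(a,b)\mapsto f_af'_b(p)$ deforms a partial track of $(f_sf'_s)$ into one of $(f'_s)$ followed by one of $(f_s)$. Taking $f'_s=f_s^{-1}$, we see that a partial track of the inverse is homotopic to a reversed partial track of $(f_s)$. The square $(s,u)\mapsto f_s(\gamma(u))$ deforms $f_1\circ\gamma$ into a concatenation of $\gamma$ and two tracks. By properness of isotopies, these squares miss any given compact set when the original path misses a sufficiently large one.
\end{proof}

\begin{proposition}\label{prop:lower}
If $S,S'$ are Cauchy hypersurfaces of $g,g'\in\GH$, then $\omega(S,S')\leq3\max\{\delta(g,g'),1\}$.
\end{proposition}

\begin{proof}
The linear isotopy to a vertical diffeomorphism has winding at most $2$. The isotopy $(t,x)\mapsto(t,\varphi_{st}(x))$ to a based horizontal diffeomorphism has winding $1$. Apply Proposition \ref{prop:converse} and Lemma \ref{lem:calculus}(a).
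\end{proof}

\subsection{Unwinding arcs}\label{sec:tree}

In this subsection $\Sigma$ is not compact. We measure winding by distance in a tree, much as Kakimizu \cite{Kakimizu} measures the distance between spanning surfaces in a cyclic cover.

Let $C=[-a,a]\times K$, where $a\geq2$ and $K\subset\Sigma$ is compact and possibly empty. Let $\widetilde U$ be the universal cover of the connected manifold $U=\M\setminus C$. Define a graph $\mathcal T_C$ as follows. Its positive and negative vertices are the components of the preimages of $U\cap\{t\geq1\}$ and $U\cap\{t\leq-1\}$. Its edges, of length $1$, are the components of the preimage of $[-1,1]\times(\Sigma\setminus K)$. The coordinate $t$ defines a natural map $\pi:\widetilde U\to\mathcal T_C$. Since $\widetilde U$ is simply connected, $\mathcal T_C$ is a tree. We record two facts.
\begin{itemize}
\item[(i)] A path in $U\cap\M_\pm$ lifts to a path whose image under $\pi$ lies in a ball of radius $\frac12$. Hence the endpoints of a lift of any path $\gamma$ have images at distance at most $w_C(\gamma)$.
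\item[(ii)] For $|c|\leq1$, the projection $U\cap\{\pm t\geq c\}\to\Sigma$ is a homotopy equivalence, and it factors through $U$. Hence these sets are $\pi_1$-injective in $U$, and the region of $\widetilde U$ over each vertex is simply connected.
\end{itemize}

\begin{lemma}\label{lem:genpos}
Let $d\geq4$, let $(\alpha_i)$ be a discrete family of arcs, and let $\Omega\subset\M$ be open. For each $i$ let a homotopy of $\alpha_i$ be given whose non-constant tracks lie in a compact set $Z_i\subset\Omega$, and assume that $(Z_i)$ is locally finite. Then there are two isotopies supported in $\Omega$ with the following property. When they are performed in succession, each $\alpha_i$ moves during only one of them, through a homotopy that approximates the given one uniformly, to a tolerance prescribed for each $i$.
\end{lemma}

\begin{proof}
Enlarge the $Z_i$ to a locally finite family of compact neighbourhoods in $\Omega$. By (T3), applied to a non-negative proper function on $\M$, these can be grouped into finite unions $Z^{(j)}$ so that the $Z^{(j)}$ with $j$ of a given parity form a discrete family.

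Fix an even $j$ and consider the finitely many arcs that meet $Z^{(j)}$. Move those of the $j$-th group by their homotopies and keep the others fixed. In dimension at least four, a generic one-parameter family of maps of a compact $1$-manifold consists of embeddings. A small perturbation inside $\operatorname{int}Z^{(j)}$, relative to the initial time, therefore turns this motion into an isotopy of the union of these arcs. By (T1) it extends to an ambient isotopy supported in $Z^{(j)}$. Take the product over all even $j$. The arcs of the odd groups have not moved, and we repeat the construction for them.
\end{proof}

\begin{lemma}\label{lem:unwind}
Assume that $d\geq4$ or that $\Sigma=\RR^2$. Let $(\alpha_i)$ be a discrete family of arcs whose subarcs have winding at most $m$. Then a diffeomorphism $\kappa$ with $\ell(\kappa)\leq2(m+1)N_0$ carries all the arcs into $\{t>0\}$.
\end{lemma}

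\begin{proof}
Let $d\geq4$. Choose sets $C_i=[-a_i,a_i]\times K_i$ as above such that every compact set lies in all but finitely many $C_i$, and such that for each $i$ either $C_i=\emptyset$, or $\alpha_i$ misses $C_i$ and $w_{C_i}\leq m$ on all its subarcs. Lift $\alpha_i$ to $\widetilde\alpha_i$ in the corresponding cover. Take as root of $\mathcal T_{C_i}$ a positive vertex within distance $1$ of the image of the initial point of $\widetilde\alpha_i$. Let $\lambda$ be the distance from the root, pulled back by $\pi$. By (i), $\lambda\leq m+1$ on $\widetilde\alpha_i$. This also holds when $C_i=\emptyset$, because the tree is then a single edge.

Suppose that $\lambda<D+\frac12$ on every $\widetilde\alpha_i$, where $D\geq1$ is an integer. We show how to lower this bound by one. The components $Y_v$ of
\[
\{D-\tfrac34\leq\lambda<D+\tfrac12\}
\]
correspond to the vertices $v$ at distance $D$ from the root. Each $Y_v$ deformation retracts to the region over $v$, so it is simply connected by (ii). It projects into $\{(-1)^Dt\geq-\frac12\}$. Its wall $Y_v\cap\{\lambda=D-\frac34\}$ is connected, since just one edge leads from $v$ towards the root.

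Among the maximal parameter intervals on which $\lambda\circ\widetilde\alpha_i>D-\frac34$, only finitely many reach the value $D-\frac12$. Deform each of the corresponding subpaths inside its $Y_v$ into the wall, fixing those of its endpoints that already lie there. Afterwards $\lambda<D-\frac12$ on the whole path.

Project these homotopies to $\M$. They avoid the sets $C_i$, so they form a locally finite family, and their non-constant tracks lie in compact subsets of $\{(-1)^Dt>-1\}$. Lemma \ref{lem:genpos} realizes them approximately by two diffeomorphisms supported in a half-space. We choose the tolerances so that each arc stays outside its $C_i$ and the strict inequality $\lambda<D-\frac12$ holds on the continued lift.

After the stages $D=m+1,\dots,1$ we have $\lambda<\frac12$, and hence $t>0$, on all the arcs. Theorem \ref{thm:half} gives the bound on $\ell(\kappa)$.

If $\Sigma=\RR^2$, a small horizontal perturbation near each arc moves the arcs off the axis $x=0$. Their union is closed, so a horizontal dilation $(t,x)\mapsto(t,c(t)x)$ achieves $|x|\geq|t|$ on it. The vertical map $(t,x)\mapsto(t+|x|^2+1,x)$ finishes the proof.
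\end{proof}

\begin{proposition}\label{prop:slides}
Assume that $d\geq4$ or that $\Sigma=\RR^2$. Let $f$ be a product of slides in a discrete family of flow boxes. If the subarcs of all their fibres have winding at most $m$, then $\ell(f)\leq C_d\,m$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:thin} with $\varepsilon=1$ in every flow box, and take products over the boxes. For fixed $j$, the fibres making up $A_j$ form a discrete family. Let $\kappa$ be given by Lemma \ref{lem:unwind}, and take $U=\kappa^{-1}\{t>0\}$. Then $\kappa f'_j\kappa^{-1}$ is supported in a half-space.

Each of $r,r'$ is a product of diffeomorphisms whose supports form a discrete family and have diameter less than $1$. The supports that meet $\M_+$ lie in $\{t\geq-1\}$, and the others lie in $\M_-$. So Theorem \ref{thm:half} gives $\ell(f_j)\leq9N_0+2\ell(\kappa)$.
\end{proof}

\subsection{From isotopies to slides}

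A \textbf{collar at infinity} is a proper embedding $E\times[0,\infty)\to\M$ with relatively compact complement, where $E$ is a closed $n$-manifold. It exists if and only if $\M$ is of finite type. We write its points as $(y,r)$, and call the paths $\{y\}\times[a,b]$ \textbf{radial segments}.

If $\Sigma$ is of finite type, there is a collar whose radial segments have winding $1$. Choose a proper $\rho:\Sigma\to[0,\infty)$ without critical points in $\{\rho\geq1\}$, and put $r=t^2+\rho-1$. The gradient of $r$ in a product metric is tangent to $S$ and does not vanish on $\{r\geq0\}$. Its flow lines define the collar, and each of them stays in $\M_+$ or in $\M_-$.

\begin{theorem}\label{thm:isotopy}
Let $\Sigma$ be non-compact, with $d\geq4$ or $\Sigma=\RR^2$. Assume that $\M$ has a collar at infinity whose radial segments have winding at most $3$. If an isotopy $(f_s)$ has winding at most $m$, then $\ell(f_1)\leq C_d\,m$.
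\end{theorem}

\begin{proof}
Extend $r$ by $0$ outside the collar. Choose $0=b_0<b_1<\cdots\to\infty$ such that $f_s^{\pm1}\{r\leq b_j\}\subset\{r<b_{j+1}\}$ for all $s$ and $j$. After reparametrizing $r$ so that $b_j=j/2$, we have
\begin{equation}\label{eq:disp}
|r\circ f_s^{\pm1}-r|<1\qquad\text{for all }s .
\end{equation}
A \emph{radial} diffeomorphism is one of the form $(y,r)\mapsto(y,\theta(r))$, where $\theta$ is the identity near $0$. It is the end of a linear isotopy of winding at most $3$.

We also use the following observation. Two paths in a shell $E\times(a,b)$ with the same projection to $E$ are homotopic in that shell, up to radial segments at their two ends. Consequently, for a locally finite sequence of bounded shells:
\begin{itemize}
\item[(P)] If each path of a family lies in one of the shells and has the same projection to $E$ as a path of $\Gamma$ in that shell, then the winding of the family exceeds that of $\Gamma$ by at most $6$.
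\end{itemize}

\emph{Step 1: cutting the isotopy.} Simply cutting off the velocity field would lose control of the winding. We first make the isotopy periodic.

In each shell $|r-100i|<50$, $i\geq1$, use the coordinate $z=r-100i$. Let $\mu,\nu$ be radial diffeomorphisms that act in every shell as follows. The map $\mu$ is supported in $-6\leq z\leq26$ and equals the translation $\tau:z\mapsto z+20$ on $|z|\leq4$. The map $\nu$ is supported in $-10\leq z\leq15$ and sends $z=-7$ to $z=7$. Set
\[
\varphi_s=\nu\,(\mu f_s\mu^{-1}f_s^{-1})\,\nu^{-1}\,f_s .
\]
This isotopy is the product of radial conjugates of $(f_s)$ and $(f_s^{-1})$ with $(f_s)$. By Lemma \ref{lem:calculus} it has winding at most $3m+12$. By \eqref{eq:disp}, the commutator is supported in the sets $-7\leq z\leq27$, and its conjugate by $\nu$ in the sets $7\leq z\leq27$. This and direct substitution give
\[
\varphi_s=f_s\ \text{ on }|z|\leq2,\qquad\varphi_s=\tau f_s\tau^{-1}\ \text{ on }|z-20|\leq2 .
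\]

Fix a shell. The restriction of $\varphi_s$ to $0\leq z\leq20$ takes values in that shell. By the last formulas it extends to a smooth family of local diffeomorphisms $\widehat f_s$ of $E\times\RR$ that commute with $\tau$, with $\widehat f_0=\Id$. On the closed manifold $E\times\RR/20\ZZ$ they induce coverings homotopic to the identity. Hence the $\widehat f_s$ are diffeomorphisms.

Let $\chi:\RR\to[0,1]$ have compact support and equal $1$ on $[-1,1]$, and put
\[
F_s(y,z)=\widehat f_{s\chi(z/\Lambda)}(y,z).
\]
By periodicity, differentiating the parameter contributes an error $O(1/\Lambda)$, uniformly in $s,y,z$. So for large $\Lambda\geq2$ each $F_s$ is a local diffeomorphism. It is the identity outside a compact set, and is therefore a diffeomorphism. Conjugate $F_s$ by a diffeomorphism $\RR\to(-10,10)$ of the $z$-axis that is the identity on $[-3,3]$.

The product over all shells is an isotopy $(f'_s)$ of $\M$. It has compact support in each shell $|z|<10$, is the identity elsewhere, and agrees with $(f_s)$ on the bands $|z|\leq2$. Up to parametrization, each of its partial tracks has the same projection to $E$ as a partial track of $(\varphi_s)$ in the same shell. By (P), its winding is at most $3m+18$.

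The isotopy $f''_s=(f'_s)^{-1}f_s$ has winding at most $4m+18$ and is the identity on the bands. Its part in $\{r<100\}$ has compact support, so Theorem \ref{thm:half} applies to its end. The remaining part has compact support in each of the shells $100i<r<100(i+1)$.

It is thus enough to prove $\ell(h_1)\leq C_d\,m'$ for an isotopy $(h_s)$ of winding at most $m'$ that is a product of compactly supported isotopies in a locally finite sequence of disjoint bounded shells.

\emph{Step 2: displacement.} Identify one of these shells with $E\times\RR$, using a reparametrization $\RR\to(a,b)$ with bounded derivative, so that $(h_s)$ is supported there in $E\times(0,1)$. Now let $\tau$ be the unit translation. For a large integer $L$, put
\[
G_s=\prod_{j=0}^{L}\tau^j\,h_{s(1-j/L)}\,\tau^{-j},\qquad G=G_1 .
\]
Let $T$ be a compactly supported radial diffeomorphism of the shell that equals $\tau$ on $E\times[0,L+1]$. Then
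\[
GTG^{-1}T^{-1}=h_1\,q,\qquad q=\prod_{j=1}^{L}\tau^j\,h_{1-j/L}\,h_{1-(j-1)/L}^{-1}\,\tau^{-j}.
\]

In a product metric on $E\times\RR$, we have $q(p)=\exp_pZ(p)$ for a compactly supported vector field $Z$ of $C^1$-norm $O(1/L)$. The function $t$ has bounded differential in this metric. Let $\beta:\RR\to[0,1]$ equal $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For large $L$, the map $q_+(p)=\exp_p\big(\beta(t(p))Z(p)\big)$ is therefore a diffeomorphism. It is supported in $\{t\geq-1\}$, and $q_+^{-1}q$ is supported in $\{t\leq0\}$.

Do this in every shell, with $L$ depending on the shell, and keep the same letters for the products. Theorem \ref{thm:half} gives $\ell(q)\leq2N_0$. The map $T$ is a product of slides in a discrete family of flow boxes with radial fibres. The map $GTG^{-1}$ is a product of slides in the images of these boxes under $G$. By (P), the isotopy $(G_s)$ has winding at most $m'+6$. By Lemma \ref{lem:calculus}(c), the subarcs of the image fibres then have winding at most $2m'+15$. Proposition \ref{prop:slides} bounds the lengths of $T$ and $GTG^{-1}$, and hence that of $h_1=(GTG^{-1})T^{-1}q^{-1}$.
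\end{proof}

\begin{theorem}\label{thm:winding}
Let $d\geq4$, and let $S,S'$ be Cauchy hypersurfaces of $g,g'\in\GH$, with $S$ of finite type. Then
\[
\tfrac13\,\omega(S,S')\leq\max\{\delta(g,g'),1\}\leq C_d\,\omega(S,S').
\]
If $S$ is compact, this also holds for $d=3$, and $\delta(g,g')\leq C_d$ whenever $S$ and $S'$ are isotopic.
\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{prop:lower}. For the second, use a Cauchy splitting of $g$ with zero level $S$. If a diffeomorphism $f$ satisfies $f(S)=S'$, then $S'$ is Cauchy for both $f_*g$ and $g'$. Corollary \ref{cor:length} and Theorem \ref{thm:common} give
\begin{equation}\label{eq:upper}
\delta(g,g')\leq6\,\ell(f)+N .
\end{equation}
If $S$ is not compact, apply Theorem \ref{thm:isotopy}. If $S$ is compact and isotopic to $S'$, then by (T1) we can take $f$ with compact support, and $\ell(f)\leq N_0$.
\end{proof}

\section{Paracausal classes and M{\o}ller operators}\label{sec:classes}

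This section determines when winding is an actual obstruction, and then works out the classification in the cases of most interest.

\subsection{Paracausal classes versus isotopy classes}

\begin{definition}
A connected manifold $\Sigma$ is \textbf{simply connected relative to infinity} if for every compact $K\subset\Sigma$ there is a compact $K'\supset K$ such that each path with endpoints outside $K'$ is homotopic, with fixed endpoints, to a path in $\Sigma\setminus K$.
\end{definition}

\begin{theorem}\label{thm:dichotomy}
Let $d\geq3$ and let $S,S'$ be Cauchy hypersurfaces of $g,g'\in\GH$.
\begin{itemize}
\item[(1)] If $S$ is simply connected relative to infinity and $\M$ is of finite type, then $g\simeq g'$ if and only if $S$ and $S'$ are isotopic. In that case $\delta(g,g')\leq C_d$.
\item[(2)] If $S$ is not simply connected relative to infinity, there are continuum many pairwise unrelated metrics $f_*g$ with $f$ isotopic to the identity.
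\end{itemize}
\end{theorem}

\begin{proof}
Identify $\M$ with $\RR\times\Sigma$ by a Cauchy splitting of $g$ with zero level $S$.

(1) Necessity follows from Proposition \ref{prop:lower}, and the compact case from Theorem \ref{thm:winding}. Let $\Sigma$ be non-compact. If $n=2$, then $\Sigma\cong\RR^2$. Indeed, the hypothesis makes the maps $H_1(\Sigma,\Sigma\setminus K';\ZZ/2)\to H_1(\Sigma,\Sigma\setminus K;\ZZ/2)$ zero, so $H_1(\Sigma;\ZZ/2)\cong H^1_c(\Sigma;\ZZ/2)=0$.

We claim that the family of all paths has winding at most $3$. Given $C=[-a,a]\times K$, put $C'=[-a,a]\times K'$. Make a path in $\M\setminus C'$ transverse to $S$ away from its endpoints, and cut it at its intersections with $S$. Each piece other than the first and the last lies in $\M_\pm\setminus C$, and its projection to $\Sigma$ can be deformed off $K$ with fixed endpoints. By fact (ii) of Section \ref{sec:tree}, the piece itself is then homotopic in $\M_\pm\setminus C$ to a path in $S$. This proves the claim.

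Theorem \ref{thm:isotopy} therefore applies to any collar at infinity and any isotopy, with $m=3$. Now use \eqref{eq:upper}.

(2) Let $K$ be a compact set for which the definition fails, and put $C=[-2,2]\times K$. For every compact $K'\supset K$ there is a path $c$ in $\Sigma$, with endpoints $x,y\notin K'$, that cannot be deformed off $K$. For $b>2$, consider the following loop $\beta$ at $(0,x)$. It goes up to $(b,x)$, follows $c$ to $(b,y)$, goes down to $(-b,y)$, follows $c$ backwards to $(-b,x)$, and returns up to $(0,x)$.

A lift of the upper half of $\beta$ enters and leaves a vertex of $\mathcal T_C$ by different edges. Otherwise this half would be homotopic in $\M\setminus C$ to a path in $S\setminus C$, and projection to $\Sigma$ would deform $c$ off $K$. The same holds for the lower half. So the $i$-fold iterate of $\beta$ traces a path of length $2i$ without backtracking in $\mathcal T_C$.

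Letting $K'$ and $b$ grow quickly, we obtain a discrete family of such loops $\beta_i$. Since $d\geq3$, the $i$-fold iterate of $\beta_i$ can be perturbed to an arc $\alpha_i$ starting at a point $p_i\in S$. By fact (i) of Section \ref{sec:tree}, $w_C(\alpha_i)\geq i$. Thicken these arcs to a discrete family of closed balls $B_i\subset\M\setminus C$. Let $\gamma_i$ be a short arc in $S\cap\operatorname{int}B_i$ starting at $p_i$. Choose $f_i$, isotopic to the identity with support in $\operatorname{int}B_i$, that fixes $p_i$ and moves the end of $\gamma_i$ to the end of $\alpha_i$. Then $f_i\circ\gamma_i$ is homotopic to $\alpha_i$ in $B_i$, so $w_C(f_i\circ\gamma_i)\geq i$.

For $A\subset\mathbb N$ put $f_A=\prod_{i\in A}f_i$. If $A'\setminus A$ is infinite, the paths in $f_A^{-1}f_{A'}(S)$ have infinite winding, since they include $f_i\circ\gamma_i$ for all $i\in A'\setminus A$. By Lemma \ref{lem:calculus}(c), no isotopy of finite winding carries $S$ to this hypersurface. By Proposition \ref{prop:lower} and invariance of $\delta$, the metrics $f_{A*}g$ and $f_{A'*}g$ are unrelated. Finally, there are continuum many infinite subsets of $\mathbb N$ with pairwise finite intersections.
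\end{proof}

\subsection{Examples}

Orient Cauchy hypersurfaces in $\RR^d$ by the standard orientation of $\RR^d$ and their co-orientation.

\begin{corollary}\label{cor:Rd}
Let $d\geq3$. Two globally hyperbolic metrics on $\RR^d$ are paracausally related if and only if there is an orientation-preserving diffeomorphism between their Cauchy hypersurfaces. They are then at distance at most $C_d$.
\end{corollary}

\begin{proof}
An isotopy carrying $S$ to $S'$ restricts to such a diffeomorphism. Conversely, let $\varphi:S\to S'$ be one, and let $\psi,\psi'$ be Cauchy splittings. The diffeomorphism $\psi'(\Id\times\varphi)\psi^{-1}$ of $\RR^d$ preserves orientation, so it is isotopic to the identity. It carries $S$ to $S'$. Moreover, $S$ is contractible of dimension at least two, so it has one end and is simply connected. Theorem \ref{thm:dichotomy}(1) applies.
\end{proof}

Every contractible open $3$-manifold $\Sigma$ satisfies $\RR\times\Sigma\cong\RR^4$; see \cite{CN}. Thus the paracausal classes on $\RR^4$ are indexed by the oriented diffeomorphism types of these manifolds.

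The next statement covers the topologies of asymptotically flat initial data.

\begin{corollary}
Let $\Sigma$ be a closed connected $n$-manifold, $n\geq3$, with $k\geq1$ points removed. For metrics with Cauchy hypersurface diffeomorphic to $\Sigma$, paracausal classes coincide with isotopy classes of Cauchy hypersurfaces if $k=1$ and $\pi_1(\Sigma)=1$. In all other cases, each isotopy class splits into continuum many paracausal classes.
\end{corollary}

\begin{proof}
Outside a large compact set, $\Sigma$ consists of $k$ simply connected components. So it is simply connected relative to infinity exactly in the first case.
\end{proof}

The second case includes the Kruskal spacetime, for which $\Sigma=\RR\times S^2$. For compact Cauchy hypersurfaces, the classification reduces to classical problems of differential topology.

\begin{corollary}
Let $\M=\RR\times\Sigma$ with $\Sigma$ closed.
\begin{itemize}
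\item[(1)] If $n\geq5$, the paracausal classes correspond bijectively to $\{\pm\}\times\mathrm{Wh}(\pi_1\M)$, where $\mathrm{Wh}$ denotes the Whitehead group.
\item[(2)] If $\Sigma=S^3$, there are exactly two classes if and only if the smooth Schoenflies conjecture holds in dimension four, that is, every smooth $3$-sphere in $S^4$ bounds a smooth ball.
\end{itemize}
\end{corollary}

\begin{proof}
Every slice is homotopy equivalent to $\Sigma$, so it is compact and separates the two ends of $\M$. Its co-orientation selects one end, which accounts for the sign. By Theorem \ref{thm:winding}, it remains to classify slices up to isotopy, ignoring co-orientations.

(1) The region between two disjoint slices is an $h$-cobordism. Assign to a slice the torsion of the region between it and a sufficiently low level of $t$. This is an isotopy invariant. We use the sum formula, the $s$-cobordism theorem and the realization theorem \cite{Milnor}. If two slices have the same torsion, move one along its own splitting until it lies above the other. The region between them has zero torsion, so it is a product, and the slices are isotopic. Conversely, each torsion is realized by an $h$-cobordism $W$ from $\Sigma$ to some $\Sigma'$, and $W$ has a two-sided inverse $W'$. The doubly infinite stack $\cdots WW'WW'\cdots$ is diffeomorphic both to $\RR\times\Sigma$ and to $\RR\times\Sigma'$. It exhibits $\Sigma'$ as a slice with the given torsion.

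(2) View $\M$ as $S^4$ minus two poles. Every slice is a $3$-sphere, by the Poincar\'e conjecture in dimension three. Conversely, by Mazur's theorem, every smooth $3$-sphere separating the poles has both sides in $\M$ diffeomorphic to $[0,\infty)\times S^3$, so it is a slice; see \cite{Mazur} and \cite[Section 1]{Gabai}. By the disc theorem, such a sphere is isotopic in $\M$ to the equator exactly when it bounds a smooth ball in $S^4$. Finally, every smooth $3$-sphere in $S^4$ can be moved so as to separate the poles.
\end{proof}

\subsection{The conjectures of Moretti, Murro and Volpe}

Let $t,t'$ be the time functions of Cauchy splittings of $g,g'$, and let $X,X'$ be the corresponding future-directed normal fields. Conjecture 6.1 of \cite{MMV} proposes that $g\simeq g'$ if and only if $Xt'>0$ and $X't>0$. Conjecture 6.3 there is the ``if'' part for asymptotically flat spacetimes.

\begin{proposition}
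In every dimension, $Xt'>0$ and $X't>0$ imply $\delta(g,g')\leq6$. The converse fails, even when $t$ and $t'$ may be chosen freely.
\end{proposition}

\begin{proof}
The function $t+t'$ has positive derivative along every integral curve of $X$ or of $X'$, and maps it onto $\RR$. After vertical reparametrization, both splittings have time function $t+t'$. Apply Proposition \ref{prop:time}.

The Minkowski metrics with opposite time orientations are related \cite[Section 2.3.1]{MMV}. For them, $Xt'<0$ for every choice of $t$ and $t'$.
\end{proof}

\subsection{M{\o}ller operators}

Let $\mathsf N,\mathsf N'$ be formally selfadjoint normally hyperbolic operators for $g,g'$, acting on a real vector bundle with a positive fibre metric. By \cite[Sections 4 and 5]{MMV}, a chain of $k$ steps from $g$ to $g'$ yields a M{\o}ller operator that is a product of $k$ operators attached to nested cones. It intertwines the causal propagators, and it induces a $*$-isomorphism of the CCR algebras that preserves quasifree Hadamard states. Our results therefore give the following.

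\begin{corollary}
Let $d\geq3$. Such a M{\o}ller operator exists with $k\leq C_d$ in each of the following cases:
\begin{itemize}
\item[(a)] $g$ and $g'$ share a Cauchy hypersurface;
\item[(b)] they have isotopic compact Cauchy hypersurfaces;
\item[(c)] $\M=\RR^d$, $g$ has a Cauchy hypersurface diffeomorphic to $\RR^n$, and $g'$ is the Minkowski metric.
\end{itemize}
\end{corollary}

The classification problem was raised in \cite{MMV} in connection with inequivalent quantum field theories. Theorem \ref{thm:dichotomy}(2) shows that distinct paracausal classes do not by themselves signal inequivalence, since uncountably many classes can be represented by isometric spacetimes.

\section{Conclusion and future outlook}\label{sec:concl}

Theorem \ref{thm:graph} describes the paracausal relation on every manifold of dimension at least three. The sharper description by winding has been proved under further hypotheses, and we end with the cases that remain open.

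\paragraph*{Infinite topological type.}
Finite winding is always necessary, by Proposition \ref{prop:lower}. Our proof that it is sufficient uses a collar at infinity.

\begin{question}
For $d\geq4$, does $\omega(S,S')<\infty$ imply $g\simeq g'$ without any assumption on the ends of $S$?
\end{question}

\paragraph*{Low dimensions.}
For $d=3$ we have proved the winding criterion only when $S$ is closed or a plane. For other surfaces of finite type, the missing step is Lemma \ref{lem:unwind}, because homotopies of arcs can be obstructed by linking. For $d=2$, Remarks \ref{rem:sharp} exhibit an additional invariant.

\begin{question}
On $\RR^2$, are two globally hyperbolic metrics paracausally related as soon as the angle between their future timelike fields has a bounded continuous determination?
\end{question}

\paragraph*{The number of steps.}
The dependence of our bounds on $d$ comes only from the coverings in (T2).

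\begin{question}
Does Theorem \ref{thm:common} hold with a bound independent of the dimension?
\end{question}

\end{document}
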